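\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Vanishing contact homology of left-handed stabilizations]
{A short proof that left-handed stabilizations have vanishing contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourgeois and van Koert that the
left-handed stabilization of a contact open book along a boundary parallel
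Lagrangian ball has vanishing contact homology. The proof covers all dimensions
greater than $1$ and group ring coefficients. We evaluate the map induced by a
trivial cobordism on one elliptic Reeb orbit, using two almost complex
structures. For the first, the orbit bounds exactly one holomorphic curve, a
coordinate plane. For the second, it bounds none. Since the map on homology does
not depend on the almost complex structure, the unit is exact. Both curve counts
follow from elementary area estimates.
\end{abstract}

\maketitle

\section{Introduction}
By the work of Giroux \cite{Giroux}, a closed contact manifold can be described
by an open book. Given a Lagrangian ball $L$ in the page, with Legendrian
boundary, one can attach a Weinstein handle to the page along $\partial L$ and
compose the monodromy with a Dehn twist about the new Lagrangian sphere. If the
twist is left-handed, the result is called the \emph{left-handed stabilization}
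along $L$. In dimension $3$ it is overtwisted, so its contact homology vanishes
by a theorem of Eliashberg and Yau \cite{Yau}. Bourgeois and van Koert \cite{BvK}
established this vanishing in every dimension for boundary parallel $L$.
Their result, combined with \cite{CMP}, is the usual reason why non-vanishing of
contact homology implies tightness in higher dimensions. The purpose of this
paper is to give a simpler proof of it.

\subsection{Statement of the result and remarks on earlier work}
We write $HC_*(Y,\xi)$ for the full contact homology algebra
\cite{EGH,Pardon} with coefficients in $\Q[H_2(Y)]$. A contact manifold is
\emph{algebraically overtwisted} if this algebra is zero. The same then holds
over every quotient of the coefficient ring, in particular over $\Q$.

\begin{theorem}[Bourgeois--van Koert]
\label{thm:main}
Let $(M,\xi)$ be a closed cooriented contact manifold of dimension $2n-1\geq 3$.
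Every left-handed stabilization of a compatible open book along a boundary
parallel Lagrangian ball is algebraically overtwisted.
\end{theorem}

Such a stabilization is the connected sum $Y=M\# S_-$, where $S_-$ is the open
book whose page is $T^*S^{n-1}$ and whose monodromy is one left-handed Dehn
twist. We regard the symplectization of $Y$ as a cobordism between two contact
forms $\alpha_+$ and $\alpha_-$. The form $\alpha_+$ has an elliptic orbit
$\gamma$ which winds once around the binding of $S_-$. We compute the image of
$\gamma$ under the cobordism map in two ways.
\begin{itemize}
\item The orbit $\gamma$ bounds the central plane of a wide tube $B\times\C$ in
the symplectization. For an almost complex structure adapted to the tube, any
other curve would need too much area. So the image of $\gamma$ is invertible.
\item The form $\alpha_-$ is very large on a shell around the binding. For an
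almost complex structure that is cylindrical over the shell, no curve can cross
it. On the side of $\gamma$, the left-handed twist makes all closed orbits of
$\alpha_-$ wind at least twice. So the image of $\gamma$ is zero.
\end{itemize}

The proof in \cite{BvK} finds an orbit of degree $1$ whose differential is the
unit. This requires Maslov index computations, a Morse--Bott perturbation, a
Fourier analysis of the linearized operator, intersection theory in dimension
$4$, and control of the Reeb orbits in a connected sum. None of these is needed
here, though in return we do not identify a primitive of the unit. That method
was developed further in \cite{MNW,CDvK}. Another route combines \cite{CMP} with
an argument of Bourgeois and Niederkr\"uger, sketched in \cite{Bourgeois}, which
counts punctured disks with boundary on a plastikstufe.

The closest earlier proof is that of Zhou \cite{Zhou}, see also \cite{ALZ}. It
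also obtains the vanishing from a cobordism, namely a surgery cobordism, in which
it degenerates Floer curves supplied by symplectic cohomology. We use a trivial
cobordism, and only those moduli spaces that enter the proof of invariance of
contact homology. The principle that two conflicting curve counts force vanishing
also appears in Avdek's work on convex hypersurfaces \cite{Avdek}.

Several ingredients are borrowed. Our coordinates on $S_-$ are a variant of those
in \cite{BvK}. The estimate in the tube is the Lelong inequality behind Gromov's
non-squeezing theorem \cite{Gromov}, and the contact rigidity of wide solid tori
$B\times S^1$ was discovered by Eliashberg, Kim and Polterovich \cite{EKP}. The
device of switching on a Hamiltonian term over a plane comes from Floer theory
\cite{PSS}.

\subsection{Plan of the paper}
Section~\ref{sec:setup} describes $S_-$ and its Reeb orbits.
Section~\ref{sec:complex} recalls what we need about contact homology and gives a
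vanishing criterion. The first curve count is carried out in
Section~\ref{sec:tube}. The second is in Section~\ref{sec:sums}, where we also
deduce the theorem.

\section{Preliminaries and setup}
\label{sec:setup}

\subsection{The open book of a left-handed Dehn twist}
Write $T^*S^{n-1}$ as the set of $(q,p)\in\R^{2n}$ with $|q|=1$ and $q\cdot p=0$.
Put $\beta=p\,dq$ and $c\cdot(q,p)=(q,cp)$ for $c>0$. Let
$$
P=\{p\neq0\},\qquad N=\{|p|=1\},\qquad \lambda=\beta|_N .
$$
The normalized geodesic flow on $P$ is
$$
\sigma_t(q,p)=\bigl(q\cos t+|p|^{-1}p\sin t,\ p\cos t-|p|\,q\sin t\bigr).
$$
On $N$ it is the flow of the Reeb field $R_\lambda$. We have
$\sigma_{\pm\pi}=-\mathrm{id}$, and $\sigma_t$ has no fixed points unless
$t\in2\pi\Z$. A \emph{left-handed Dehn twist} is a map $\sigma_{-2\pi\nu}$, where
$\nu$ is a function of $|p|$ that equals $\frac12$ for small $|p|$ and $0$ for
large $|p|$. It extends by $-\mathrm{id}$ over the zero section.

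We assemble $S_-$ from two contact manifolds. The first is
$(N\times\C,\lambda+y\,d\varphi)$, where $(r,\varphi)$ are polar coordinates and
$y=r^2/2$. The second is the mapping torus
$$
A=(T^*S^{n-1}\times\R)\big/\,(x,\varphi+2\pi)\sim(-x,\varphi)
$$
with contact form $d\varphi+\beta$. The map
$$
(x,y,\varphi)\longmapsto
\bigl[(y-\tfrac12)^{-1}\cdot\sigma_{\varphi/2}(x),\ \varphi\bigr]
$$
identifies $\{y>\frac12\}\subset N\times\C$ with $\{p\neq0\}\subset A$. It pulls
$d\varphi+\beta$ back to
$$
d\varphi+\frac{\lambda+\frac12d\varphi}{y-\frac12}
=\frac{\lambda+y\,d\varphi}{y-\frac12}.
$$
Gluing by this map gives a closed contact manifold $S_-$. We set $y=\infty$ on
$\{p=0\}\subset A$. The binding is $\{y=0\}$, and $d\varphi$ is a closed
$1$-form on its complement. The \emph{winding number} of a loop in this
complement is $\frac1{2\pi}\int d\varphi$.

Let $k$ be a positive function of $y>0$ with $k'>0$, which is a constant multiple
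of $y-\frac12$ for $y\geq1$. Then
$$
\alpha[k]=\frac{\lambda+y\,d\varphi}{k(y)}
$$
extends to a contact form on the complement of the binding. Its Reeb field is
\begin{equation}
\label{eq:reeb}
k'(y)\bigl(\partial_\varphi-\nu(y)R_\lambda\bigr),
\qquad\text{where }\nu=y-k/k' .
\end{equation}
Hence the return map of the page $\{\varphi=0\}$ is $\sigma_{-2\pi\nu}$ for
$y<\infty$, and the antipodal map for $y=\infty$.

To recognize $S_-$, take $k$ convex, with $k=y/4$ near $0$ and $k=y-\frac12$ for
$y\geq1$. Setting $|p|=1/k(y)$ identifies the page with $(T^*S^{n-1},\beta)$, and
the return map with a left-handed Dehn twist. For large $|p|$ the form is
$\beta+4\,d\varphi$, and the binding is glued in with its standard neighborhood.
Thus $S_-$ is the contact open book of the left-handed Dehn twist.

\subsection{Closed Reeb orbits}
For $0<\epsilon<\frac16$ consider the compact subsets
$$
C=\{y\geq\epsilon\}\qquad\text{and}\qquad
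\Sigma=\{\epsilon\leq y\leq3\epsilon\}
$$
of $S_-$. We call $\Sigma$ the \emph{shell}. All contact forms below define the
given cooriented contact structure, so they can be compared pointwise.

\begin{lemma}
\label{lem:forms}
Let $\alpha_U$ be a contact form on a compact set $U\subset\{y>3\epsilon\}$. There
are contact forms $\alpha_*$ and $\alpha_\delta$, $\delta>0$, on $C$ with the
following properties.
\begin{enumerate}
\item[(a)] $\alpha_\delta<\alpha_U$ on $U$.
\item[(b)] $\alpha_\delta=\delta^{-1}\alpha_*$ on $\Sigma$.
\item[(c)] For any contact form sufficiently $C^\infty$-close to $\alpha_\delta$,
all closed Reeb orbits contained in $C$ have winding number at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq a<\frac12$ define $k_a$ by requiring that $k_a(0)=k_a'(0)=0$, and that
$k_a''$ be a bump function of integral $1$, symmetric about $\frac12$ and
positive exactly on $(a,1-a)$. Then $k_a$ vanishes exactly on $[0,a]$ and equals
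$y-\frac12$ for $y\geq1$. Put
$$
\alpha_*=\alpha[k_0],\qquad \alpha_\delta=\alpha[k]
\quad\text{with }k=c\,k_{3\epsilon}+\delta k_0 .
$$
Then (b) holds, and (a) holds for a large constant $c$ independent of $\delta$.
Moreover
$$
\nu(y)=\frac{\int_0^y t\,k''(t)\,dt}{\int_0^y k''(t)\,dt}\in(0,1).
$$
By \eqref{eq:reeb} the Reeb field of $\alpha_\delta$ is positively transverse to
the pages, and its return map has no fixed point. For nearby forms, $d\varphi$
remains uniformly positive on the Reeb field over $C$. So their closed orbits in
$C$ have positive winding number, and those with winding number $1$ have bounded
period. If such orbits existed for forms converging to $\alpha_\delta$, a
subsequence would converge to an orbit of $\alpha_\delta$ with winding number
$1$. This proves (c).
\end{proof}

\begin{remark}
This lemma is the only place where the handedness of the twist matters. For the
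right-handed twist one has $\nu=-\frac12$ near the zero section. Since $\nu>0$ on
the shell, $\nu$ would have a zero, and orbits of winding number $1$ would appear.
\end{remark}

\section{Chain complex and cobordism maps}
\label{sec:complex}
Let $(Y,\xi)$ be a closed cooriented contact manifold with symplectization
$(X,\omega)$, and fix a compatible complex structure $J_\xi$ on $\xi$. A contact
form $\alpha$ is a section of $X\to Y$. It gives coordinates $X=\R\times Y$ in
which its graph is $\{t=0\}$ and the Liouville form is $e^t\alpha$. The
\emph{cylindrical} almost complex structure of $\alpha$ is the translation
invariant extension of $J_\xi$ that sends $\partial_t$ to the Reeb field.

Let $\alpha_\pm$ be non-degenerate contact forms, with coordinates $t_\pm$ and
cylindrical structures $J_\pm$. Put $X_+=\{t_+\geq0\}$. We call an
$\omega$-compatible almost complex structure on $X$ \emph{admissible} if it
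equals $J_+$ on $X_+$ and $J_-$ for $t_-\ll0$. If $\gamma$ is a closed orbit of
$\alpha_+$, a \emph{curve from $\gamma$} is a finite energy holomorphic sphere
with one positive puncture, asymptotic to $\gamma$, and any number of negative
punctures. For an admissible structure, Stokes' theorem gives
\begin{equation}
\label{eq:energy}
\int_{u^{-1}(X\setminus X_+)}u^*\omega+\int_{u^{-1}(X_+)}u^*d\alpha_+
=\int_\gamma\alpha_+
\end{equation}
for every curve $u$ from $\gamma$. Both integrands are non-negative.

We use the following part of the construction of contact homology
\cite[Theorem~1.1]{Pardon}.
\begin{itemize}
\item The good orbits of $\alpha_\pm$, which include all simple orbits, generate
a unital differential algebra $\mathbf A_\pm$ with homology $HC_*(Y,\xi)$. An
admissible $J$ defines a chain map $\Phi_J:\mathbf A_+\to\mathbf A_-$, and the
induced map on homology is independent of $J$.
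\item The coefficients of $\partial\gamma$ and $\Phi_J(\gamma)$ are virtual counts
of the compactified moduli spaces of curves from $\gamma$, for $J_+$ and $J$
respectively. Trivial cylinders are excluded for $J_+$. An empty moduli space has
count zero, and a regular one of dimension zero has its usual signed count.
\end{itemize}
The counts are defined for each homotopy class of curves separately, and
$H_2(X)=H_2(Y)$. So these statements hold with coefficients in $\Q[H_2(Y)]$.

\begin{lemma}
\label{lem:criterion}
Let $\gamma$ be a simple orbit of $\alpha_+$ and let $J_0,J_1$ be admissible.
Suppose that
\begin{enumerate}
\item[(i)] the only $J_+$-curve from $\gamma$ is the trivial cylinder,
\item[(ii)] there is exactly one $J_1$-curve from $\gamma$, and it is a regular
plane of index $0$,
\item[(iii)] there is no $J_0$-curve from $\gamma$.
\end{enumerate}
Then $HC_*(Y,\xi)=0$.
\end{lemma}

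\begin{proof}
The top component of a building with positive end $\gamma$ is a curve from
$\gamma$. Hence (i) gives $\partial\gamma=0$. It also shows that the top component
of any building counted by $\Phi_{J_i}(\gamma)$ is a $J_i$-curve. By (iii) we get
$\Phi_{J_0}(\gamma)=0$. By (ii), $\Phi_{J_1}(\gamma)$ is, up to sign, an element
of $H_2(Y)$ viewed in the group ring. This invertible element is therefore exact
in $\mathbf A_-$. So $1=\partial x$ for some $x$, and every cycle $c$ equals
$\partial(xc)$.
\end{proof}

\section{Holomorphic curves in a tube}
\label{sec:tube}

\subsection{The tube}
The symplectization of $N\times\C$ has Liouville form
$\varrho(\lambda+y\,d\varphi)$, $\varrho>0$. Setting $|p|=\varrho$ and
$s=\varrho y$ identifies it with
$$
(P\times\C,\ \beta+s\,d\varphi),\qquad z=\sqrt{2s}\,e^{i\varphi}\in\C .
$$
Take a small Darboux ball in $P$ and scale it along the fibers. This gives a
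symplectically embedded copy $B\subset P$ of the standard ball
$\{w\in\C^{n-1}:|w|\leq3\}$, whose projection $N'\subset N$ is not all of $N$.
Choose a compactly supported function $K$ on $P$ with $K=\frac12|w|^2$ on $B$.
Choose also smooth non-decreasing functions $\chi(s)$ and $b(s)$ such that
$$
\chi=0\text{ near }0,\quad \chi=1\text{ for }s\geq\tfrac12,\qquad
b=1\text{ for }s\leq\tfrac12,\quad b=s\text{ for }s\geq\tfrac32 .
$$
For small $\kappa>0$ the map
$$
E(v,s,\varphi)=\bigl(b(s)\cdot v,\ s+\kappa\, b(s)\chi(s)K(v),\ \varphi\bigr)
$$
is a diffeomorphism of $P\times\C$. Indeed, it is the diffeomorphism
$(v,s)\mapsto(b(s)\cdot v,s)$ followed by $(v,s)\mapsto(v,s+\kappa F(v,s))$, where
$F=b\chi K(b^{-1}\cdot v)$ vanishes near $s=0$ and has bounded $s$-derivative.
Fix such a $\kappa$, irrational and less than $\frac12$.

The \emph{tube} is $\T=E(B\times\C)$. From now on $w,z,s,\varphi$ denote the
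coordinates that $E$ induces on $\T$. In these coordinates the Liouville form is
$$
s\,d\varphi+b\,\eta,\qquad\text{where }\eta=\beta+\kappa\chi K\,d\varphi .
$$
For $s\geq\frac32$ it equals $s(d\varphi+\eta)$, and the Liouville field is
$s\partial_s$. As $E$ is injective, different points of $\{s=2\}$ lie on
different Liouville trajectories. So $\{s=2\}\subset\T$ is the graph of a contact
form
$$
\alpha_U=2(d\varphi+\eta)
$$
over a solid torus $U\cong B\times S^1$ in $N\times(\C\setminus0)$. The part of
the symplectization on or above this graph is $\{s\geq2\}\subset\T$, with
$s=2e^t$. The whole tube lies over $N'\times\C$.

\subsection{An almost complex structure}
On $\T$ put
$$
Dw=dw+i\kappa\chi w\,d\varphi,\qquad
\omega_D=\tfrac i2\sum_jDw_j\wedge\overline{Dw_j}
=d\beta+\kappa\chi\,dK\wedge d\varphi .
$$
With $\vartheta=(1+\kappa\chi'K)\,d\varphi+b'\eta$, and using that $b=1$ wherever
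$\chi'\neq0$, we find
$$
d\eta=\omega_D+\kappa\chi'K\,ds\wedge d\varphi,\qquad
\omega=b\,\omega_D+ds\wedge\vartheta .
$$
Since $\omega$ is non-degenerate, $ds$, $\vartheta$ and the real and imaginary
parts of the $Dw_j$ form a coframe for $s>0$. Define $J_\T$ by declaring the forms
$$
Dw_1,\ \dots,\ Dw_{n-1},\quad ds+2is\,\vartheta
$$
to be complex linear. Near $s=0$ they are $dw_j$ and $\bar z\,dz$, so $J_\T$
extends over $s=0$ as the standard structure. It is compatible with $\omega$.

For $s\geq\frac32$ the last form is $s(dt+i\alpha_U)$, and
$d\alpha_U=2\omega_D$. So there $J_\T$ is the cylindrical structure of $\alpha_U$,
for a certain compatible $J_\xi$ on $U$. The Reeb field of $\alpha_U$ spans
$\ker Dw$. Its flow therefore preserves $|w|$ and has return map
$w\mapsto e^{-2\pi i\kappa}w$. The only closed orbits in $U$ are
$$
\gamma=\{w=0\}
$$
and its covers, and all of them are non-degenerate. The orbit $\gamma$ has action
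$4\pi$ and winding number $1$. It bounds the $J_\T$-holomorphic plane
$u_0(z)=(0,z)$.

On complex lines, $\omega_D$ and $ds\wedge\vartheta$ are non-negative. For
$s\leq\frac12$ so is $ds\wedge d\varphi$, which is a positive multiple of
$ds\wedge\vartheta$ there. Furthermore $\omega-d\eta$ equals $ds\wedge d\varphi$
for $s\leq\frac12$, and $(b-1)\omega_D+ds\wedge\vartheta$ for $s\geq\frac12$.
Hence, on complex lines,
\begin{equation}
\label{eq:signs}
d(\chi\,d\varphi)\geq0,\qquad 0\leq d\eta\leq\omega,\qquad
d\eta\leq d\alpha_U\ \text{ for }s\geq2 .
\end{equation}

\subsection{Uniqueness and transversality}
Let $Y$ be a closed contact manifold containing a neighborhood of $N'\times\C$ in
$N\times\C$. Then $\T$ is a closed subset of its symplectization $X$.

\begin{proposition}
\label{prop:one}
Let $\alpha_\pm$ be non-degenerate contact forms on $Y$. Suppose that on $U$ we
have $\alpha_+=\alpha_U$ and $J_\xi$ is as above. If $J_1$ is admissible and equals
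$J_\T$ on $\T$, then conditions {\rm(i)} and {\rm(ii)} of
Lemma~\ref{lem:criterion} hold.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $u$ be a $J_1$-curve from $\gamma$. Its positive end lies
in $\T$. Its negative ends avoid $\T$, because $t_-$ is bounded below on $\T$. By
\eqref{eq:energy} and \eqref{eq:signs},
\begin{equation}
\label{eq:upper}
\int_{u^{-1}(\T)}u^*d\eta\leq4\pi .
\end{equation}
On the preimage of the interior of $\T$, write $w$ for $w\circ u$ and put
$\mu=u^*(\chi\,d\varphi)$. Let $j$ be the complex structure of the domain and
$d^cg=-dg\circ j$. Since $Dw$ is complex linear,
\begin{equation}
\label{eq:CR}
\bar\partial w+i\kappa\mu^{0,1}w=0 .
\end{equation}
Locally we can solve $\bar\partial f=i\kappa\mu^{0,1}$, or equivalently
$d\im f-d^c\re f=\kappa\mu$. Then $h=e^fw$ is holomorphic, and
$dd^c\re f=-\kappa\,d\mu\leq0$ by \eqref{eq:signs}. So wherever $w$ does not vanish
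identically, its zeros are isolated and $\log|w|=\log|h|-\re f$ is subharmonic.

Let $\zeta$ be a holomorphic coordinate centered at the positive puncture. As
$\gamma$ has winding number $1$, we have $\mu=dg-d\arg\zeta$ near $\zeta=0$ for a
real function $g$. There we can take $f=\kappa(\log|\zeta|+ig)$. Then
$|h|=|\zeta|^\kappa|w|$ tends to $0$, so $h$ extends holomorphically over the
puncture, and
\begin{equation}
\label{eq:puncture}
|w|=|\zeta|^{-\kappa}|h(\zeta)|,\qquad h(0)=0 .
\end{equation}

Suppose that $w$ does not vanish identically near the puncture. Choose a regular
value $\rho\in(\sqrt8,3)$ of $|w|$. Add the puncture to $\{|w|\leq\rho\}$ and let
$\Omega$ be the component containing it. This is a compact surface, with
$|w|=\rho$ on its boundary. Remove small disks around the puncture and the
finitely many zeros of $w$, and apply Stokes' theorem to $dd^c\log|w|\geq0$. As the
disks shrink, each zero contributes a positive amount. By \eqref{eq:puncture} the
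puncture contributes at least $2\pi(1-\kappa)$. Thus
$$
\int_{\partial\Omega}d^c\log|w|\geq2\pi(1-\kappa)>\pi .
$$
Complex linearity of $Dw$ also gives
$$
\tfrac14d^c|w|^2=\tfrac12\im(\bar w\cdot Dw)
=\tfrac12\im(\bar w\cdot dw)+\tfrac\kappa2|w|^2\mu ,
$$
which is a primitive of $u^*d\eta$. By \eqref{eq:puncture} it is
$O(|\zeta|^{1-2\kappa})$ at the puncture. Therefore
$$
\int_\Omega u^*d\eta=\frac14\int_{\partial\Omega}d^c|w|^2
=\frac{\rho^2}2\int_{\partial\Omega}d^c\log|w|>4\pi ,
$$
which contradicts \eqref{eq:upper}.

So $w$ vanishes near the puncture. By the identity theorem for $h$, the whole
curve then lies in the closed set $\{w=0\}\cong\C$. It has no negative punctures,
and $z\circ u$ has a single simple pole. Hence $u$ is a reparametrization of $u_0$.

\emph{The differential.} Let $u$ be a $J_+$-curve from $\gamma$ other than the
trivial cylinder. Then $0<\int u^*d\alpha_+\leq4\pi$, so its negative asymptotic
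orbits have action less than $4\pi$. Since $U$ is invariant under the Reeb flow,
these orbits are disjoint from $U$. The argument above now applies with
$\R\times U$ in place of $\T$ and with $\chi\equiv1$. It shows that $u$ lies in
$\R\times\gamma$, which contradicts $\int u^*d\alpha_+>0$. This proves (i).

\emph{Transversality.} The linearized Cauchy--Riemann operator at $u_0$ preserves
the sections tangent to $u_0$. On them it is the usual $\bar\partial$-operator for
vector fields on the Riemann sphere that vanish at $\infty$. This is surjective,
and its kernel consists of the infinitesimal reparametrizations. It remains to
show that the induced operator on the normal bundle is bijective. By
\eqref{eq:CR} that operator is
$$
v\longmapsto\bar\partial v+i\kappa(\chi\,d\varphi)^{0,1}v
=e^{\kappa\ell}\,\bar\partial(e^{-\kappa\ell}v),\qquad v:\C\to\C^{n-1},
$$
where $d\ell=\chi\,d\log|z|$. It acts on Sobolev spaces with a small exponential
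weight on the cylindrical end, where $\ell=\log|z|+\text{const}$. So it is
conjugate to $\bar\partial$ with a weight $\kappa'\in(0,1)$ close to $\kappa$,
which is Fredholm because $\kappa'\notin\Z$. The kernel consists of entire
functions that are $O(|z|^{-\kappa'})$. The cokernel consists of entire forms
$g\,dz$ with $zg=O(|z|^{\kappa'})$. Both vanish by Liouville's theorem, and (ii)
follows.
\end{proof}

\section{Connected sums and left-handed stabilizations}
\label{sec:sums}
Let $M$ be any closed cooriented contact manifold of dimension $2n-1$. Fix the
tube, and choose $0<\epsilon<\frac16$ such that $y>3\epsilon$ on $U$. Form the
contact connected sum
$$
Y=M\#S_-
$$
using a small Darboux ball in $(N\setminus N')\times\{y<\epsilon\}$. Then $Y$
contains $C$ and a neighborhood of $N'\times\C$. Extend $J_\xi$ from $U$ to $Y$,
and let $\alpha_*$ and $\alpha_\delta$ be given by Lemma~\ref{lem:forms}.

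\subsection{Choice of the contact forms}
We need two standard facts. The first is that, given an open set $O\subset Y$, a
contact form has arbitrarily $C^\infty$-small perturbations, unchanged outside
$O$, for which all closed orbits meeting $O$ are non-degenerate
\cite[Appendix]{ABW}.

The second is the monotonicity lemma \cite[Proposition~4.3.1]{Sikorav}. A
non-constant holomorphic curve that passes through the center of a small ball of
radius $r$, and is proper in that ball, has area at least $cr^2$. The constant $c$
and the permitted radii are uniform over compact sets and under small changes of
the almost complex structure and the metric. By translation invariance we obtain
$\hbar>0$ such that the following holds for all contact forms $\alpha'$ on
$\Sigma$ close to $\alpha_*$.
\begin{itemize}
\item[$(*)$] Give $\R_\tau\times\Sigma$ the cylindrical structure of $\alpha'$.
If a non-constant holomorphic curve is proper in
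$(\tau_0-1,\tau_0+1)\times\operatorname{int}\Sigma$ and meets
$\{\tau=\tau_0,\ y=2\epsilon\}$, then the integral of
$d\tau\wedge\alpha'+d\alpha'$ over it is at least $\hbar$.
\end{itemize}

Let $\T_0$ be the compact set $\{s\leq\frac32\}\subset\T$. Fix $\delta\in(0,1)$ so
small that
\begin{equation}
\label{eq:delta}
48\pi\delta<\hbar
\end{equation}
and that, over $\Sigma$, the graph of $\delta^{-1}\alpha_*$ lies strictly above
$\T_0$. Let $\alpha_-$ be a non-degenerate contact form on $Y$ that is close to
$\alpha_\delta$ on $C$. We take it so close that $\alpha_-<\alpha_U$ on $U$, that
Lemma~\ref{lem:forms}(c) applies to $\alpha_-$, that $(*)$ applies to
$\delta\alpha_-$, and that the graph of $\alpha_-$ lies strictly above $\T_0$ over
$\Sigma$.

Next choose a contact form $\alpha_+$ on $Y$ such that
\begin{enumerate}
\item $\alpha_+=\alpha_U$ on $U$ and $\alpha_+=\alpha_-$ on $\Sigma$,
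\item $\alpha_+>e^{-1}\alpha_-$, and the graph of $\alpha_+$ lies strictly above
$\T_0$.
\end{enumerate}
Condition (2) is open and convex. It holds for the forms prescribed in (1), and
for all sufficiently large forms, so a partition of unity yields $\alpha_+$. The
closed orbits contained in $U$ or in $\Sigma$ are non-degenerate. After a small
perturbation on $Y\setminus(U\cup\Sigma)$ we may therefore assume that $\alpha_+$
is non-degenerate.

By (2), $\T_0$ is disjoint from $X_+$. On the rest of $\T$ we have $J_\T=J_+$.
Hence $J_\T$ extends to an admissible structure $J_1$.

Again by (2), the set $X_-=\{t_-\leq-1\}$ is disjoint from $X_+$. Over $\Sigma$ we
have $J_+=J_-$. Hence there is an admissible structure $J_0$ that equals $J_\pm$
on $X_\pm$ and is cylindrical on all of $\R\times\Sigma$.

\subsection{The second curve count}

\begin{proposition}
\label{prop:zero}
There is no $J_0$-curve from $\gamma$.
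\end{proposition}

\begin{proof}
Let $u$ be such a curve and put $T=4\pi$. By \eqref{eq:energy} and Stokes' theorem,
\begin{align*}
\int_{u^{-1}(X_+)}u^*d\alpha_+&\leq T,&
\int_{\{t_+\circ u=a\}}u^*\alpha_+&\leq T\quad(a\geq0),\\
\int_{u^{-1}(X_-)}u^*d\alpha_-&\leq eT,&
\int_{\{t_-\circ u=a\}}u^*\alpha_-&\leq eT\quad(a\leq-1),
\end{align*}
for regular values $a$. Indeed, both integrals in the second line are at most
$e\int_{u^{-1}(X_-)}u^*\omega$, because the Liouville form is $e^{-1}\alpha_-$
along $\partial X_-$.

Over $\Sigma$ write $\alpha=\alpha_\pm$ and $t=t_\pm$. Recall that
$dt\wedge\alpha$ and $d\alpha$ are non-negative on the complex lines of a
cylindrical structure. For any interval $I$ of length $2/\delta$ we claim that
\begin{equation}
\label{eq:slab}
\int_{u^{-1}(I\times\Sigma)}u^*(\delta\,dt\wedge\alpha+d\alpha)
\leq(1+4e)T<48\pi .
\end{equation}
In $X_+\cup X_-$, the bounds above show that the first term contributes at most
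$\delta|I|\,eT=2eT$ and the second at most $(1+e)T$. For $-1\leq t\leq0$ the
integrand is at most $e\,u^*\omega$, which contributes at most $eT$ by
\eqref{eq:energy}. This proves \eqref{eq:slab}.

In the coordinate $\tau=\delta t$, the structure $J_0$ on $\R\times\Sigma$ is the
cylindrical structure of $\alpha'=\delta\alpha$, and
$$
d\tau\wedge\alpha'+d\alpha'=\delta\,(\delta\,dt\wedge\alpha+d\alpha).
$$
Since $u$ is proper, $(*)$, \eqref{eq:delta} and \eqref{eq:slab} show that it
misses $\R\times\{y=2\epsilon\}$. Its domain is connected and
$\gamma\subset\{y>3\epsilon\}$, so $u$ lies in $\R\times C$.

The form $d\varphi$ is closed on $C$. Hence the winding numbers of the negative
asymptotic orbits of $u$ add up to that of $\gamma$, which is $1$. This is
impossible, since each of them is at least $2$ by Lemma~\ref{lem:forms}(c).
\end{proof}

Propositions~\ref{prop:one} and~\ref{prop:zero} verify the hypotheses of
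Lemma~\ref{lem:criterion}, and we have proved the following.

\begin{theorem}
\label{thm:sum}
For every closed cooriented contact manifold $M$ of dimension $2n-1\geq3$, the
connected sum $M\#S_-$ is algebraically overtwisted.
\end{theorem}

\subsection{Stabilizations}
We finish with the standard description of a boundary parallel stabilization,
which goes back to Giroux; see \cite[Section~7]{BvK} and \cite{MNW,vK}. It
involves no holomorphic curves. If $L$ is boundary parallel in a page $W$, then
attaching the handle gives the boundary connected sum of $W$ with the disk
cotangent bundle of $S^{n-1}$, and the new Lagrangian sphere is the zero section.
The left-handed stabilization along $L$ is thus the book connected sum of the
given open book with that of $S_-$, and it supports the contact connected sum
$M\#S_-$. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:sum}. \qed

\end{document}
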